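\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\CAN}{\mathrm{CAN}}

\title{Nearly optimal covering arrays from convolutions over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{The subject of this paper} is the number of rows that a covering array of fixed strength $t$ needs over a large alphabet. Tzanakis used maximal sequences and character sums to construct covering arrays of every strength. With $v$ symbols, these have more than $v^{2t-1}$ rows, and fewer columns than rows. We construct, for all $t$, $k$ and $v$, a covering array with $k$ columns and $v^{t-1+o(1)}(v+\log k)$ rows. This is optimal up to the factor $v^{o(1)}$, uniformly in $k$. For $t\geq 3$, the best previous upper bound was of order $v^t\log k/\log v$.

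We also show that $(1+o(1))v^t$ rows suffice whenever $\log k\leq v^{1/(9\log\log v)}$. This determines the covering array number asymptotically in a range that includes every polynomial number of columns.
\end{abstract}

\section{Introduction}

\textsc{A covering array} $\CA(N;t,k,v)$ has $N$ rows, $k$ columns and entries from a set of $v$ symbols, and any $t$ of its columns display all $v^t$ tuples of symbols. The least possible $N$ is the \emph{covering array number} $\CAN(t,k,v)$.

One of the two problems addressed in the thesis of Tzanakis \cite{T} is to construct covering arrays for arbitrary $t,k$ and $v$. The answer given there is the following theorem, where $[t]_q=(q^t-1)/(q-1)$.

\begin{theorem}[Main theorem of {\cite[Chapter 5]{T}}; see also \cite{TMPS}]\label{thm:source}
Let $q$ be a prime power, $v\geq 2$ be a divisor of $q-1$, and $\alpha$ be a primitive element of $\F_{q^t}$. Let $C\subseteq\{0,\dots,q^t-2\}$ be such that any $t-1$ of the elements $\alpha^c$, $c\in C$, are linearly independent over $\F_q$. If
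\begin{equation}\label{eq:source}
q^{t/2-2}(q-tv)\geq v^{t-1},
\end{equation}
then the cyclic trace array modulo $v$ of $\alpha$ and $C$ is a $\CA(v[t]_q;t,|C|,v)$.
\end{theorem}

We replace this family by arrays that need no arithmetic hypothesis and have close to the smallest possible number of rows. Our contributions are the following.
\begin{itemize}
\item We determine $\CAN(t,k,v)$ up to a factor $v^{o(1)}$, for every fixed $t$ and all $k$ (Theorem~\ref{thm:main}). The rows of our arrays are multidimensional convolutions over $\F_2$.
\item We prove that $\CAN(t,k,v)\sim v^t$ for a range of $k$ that extends well beyond every power of $v$ (Theorem~\ref{thm:second}).
\end{itemize}

Section~\ref{sec:prelim} reviews earlier work and gives the lower bound. Section~\ref{sec:results} states our results, which are proved in Sections~\ref{sec:proof} and~\ref{sec:second}. Section~\ref{sec:eval} compares them with previous constructions, and Section~\ref{sec:future} describes what remains open.

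\section{Preliminaries}\label{sec:prelim}

Throughout, $t\geq 2$ is fixed, $\tau=\binom t2$, $\log$ has base $2$, and $[a,b]=\{a,a+1,\dots,b\}$. We regard a row as a function from the set of columns to the alphabet. Since we may delete columns and merge symbols, $\CAN(t,k,v)$ is nondecreasing in $k$ and $v$.

\subsection{Current state of research}

\paragraph{Bounds and asymptotics.}
Let $d(t,v)=\limsup_{k\to\infty}\CAN(t,k,v)/\log k$. Gargano, K\"orner and Vaccaro \cite{GKV} prove that $d(2,v)=v/2$, which gives $d(t,v)\geq v^{t-1}/2$. Godbole, Skipper and Sunley \cite{GSS} obtain $d(t,v)=O_t(v^t)$. Das and M\'esz\'aros \cite{DM} improve this to
\[
d(t,v)\leq (t-1+o(1))\,v^t/\log v\qquad (v\to\infty);
\]
see also Colbourn, Lanus and Sarkar \cite{CLS}. To our knowledge this is the best bound for $t\geq 3$, so that the exponent of $v$ was only known to lie between $t-1$ and $t$.

\paragraph{Algebraic constructions.}
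Let $q$ be a prime power. Bush \cite{Bu} attains $q^t$ rows with $q+1$ columns by evaluating the polynomials of degree less than $t$. Raaphorst, Moura and Stevens \cite{RMS} construct a $\CA(2q^3-1;3,q^2+q+1,q)$. Shokri, Moura and Stevens \cite{SMS} obtain $q^n+1$ columns with $\lambda(q^t-1)+1$ rows, where $\lambda=(n-1)(t-1)+1\leq q$. Colbourn \cite{C10} uses cyclotomy to construct a $\CA(q;t,q,v)$ when $v\mid q-1$ and $q>t^2v^{2t}$.

\paragraph{Strength two.}
The method of \cite{GKV} uses the first and the last place where two words differ. Alon and Alweiss \cite{AA} iterate this device to bound the product dimension of clique factors, a problem closely related to strength two. Saxena, Velusamy and Weinberg \cite{SVW} apply it to prophet inequalities. Our convolutions extend the same device to many directions at once, by means of Behrend's lattice points on a sphere \cite{Be}.

A recent preprint of Fotakis, Platanos and Tolias \cite{FPT} on the prophet inequality problem also refers to Behrend's construction. We have not examined its argument, and we claim no novelty for the case $t=2$ of Theorem~\ref{thm:main} or for the case $s=1$ of Proposition~\ref{prop:size}.

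\subsection{A lower bound}

The next bound is known (see \cite{DM} for its asymptotic form). We need it uniformly in $k$, so we include the standard set-pair argument.

\begin{proposition}\label{prop:lower}
For $k\geq t$ and $v\geq 2$, we have $\CAN(t,k,v)\geq\max\{v^t,\ \frac12v^{t-1}\log(k-t+2)\}$.
\end{proposition}

\begin{proof}
The first bound is clear. Splitting the rows according to their entry in one column gives $\CAN(t,k,v)\geq v\,\CAN(t-1,k-1,v)$, so for the second we may assume that $t=2$.

Fix distinct symbols $a,b$, and let $A_x,B_x$ be the sets of rows in which column $x$ has $a$ and $b$, respectively. Colour the $N$ rows red or blue at random. Since $A_x\cap B_y\neq\emptyset$ for $x\neq y$, the events ``$A_x$ is red and $B_x$ is blue'' are disjoint. Hence $\sum_x2^{-|A_x|-|B_x|}\leq1$. By convexity, $\log k$ is at most the average of $|A_x|+|B_x|$ over $x$. Averaging also over $(a,b)$ gives $\log k\leq 2N/v$.
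\end{proof}

\section{New covering array constructions}\label{sec:results}

\subsection{Covering families of linear maps}

Our arrays are built from the following objects.

\begin{definition}[Covering family]
A set $\mathcal F$ of linear maps $\F_2^m\to\F_2^r$ is \emph{$s$-covering} if, for every $s$-dimensional subspace $U$ of $\F_2^m$, every linear map $U\to\F_2^r$ is the restriction of a member of $\mathcal F$. We denote by $n_s(m,r)$ the smallest size of such a set.
\end{definition}

Restricting the domain and projecting the codomain show that $n_s(m,r)$ is nondecreasing in $m$ and $r$. Every $s$-dimensional subspace projects bijectively onto some $s$ coordinates. Hence the maps that depend on only $s$ coordinates form an $s$-covering family, and
\begin{equation}\label{eq:trivial}
n_s(m,r)\leq m^s2^{sr}.
\end{equation}
Our aim is to nearly remove the factor $m^s$, for $m$ as large as $2^r$. The next example shows where the saving comes from.

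\begin{example}[First and last nonzero entries]\label{ex}
Let $u=(u_0,\dots,u_{m-1})$ be a nonzero binary word, padded with zeros on both sides, and let $a,b\in\F_2^r$. Consider the $m+1$ values $au_y+bu_{y-1}$, $y\in[0,m]$. The first nonzero entry of $u$ produces the value $a$, and the last one produces $b$. Thus $m+1$ maps do the work of the $2m$ maps $au_y$ and $bu_y$.
\end{example}

\subsection{Main results}

\begin{theorem}[Main theorem]\label{thm:main}
For every $t\geq2$ there is a constant $C_t$ such that, for all $k\geq t$ and $v\geq2$, a $\CA(N;t,k,v)$ can be constructed with
\[
N\leq v^{t-1}(v+\log k)\,2^{C_t\sqrt{\log v\,\log\log(2v)}}.
\]
\end{theorem}

Since $\log(k-t+2)\geq\log k/\log t$, Proposition~\ref{prop:lower} gives the following.

\begin{corollary}[The exponent of the covering array number]
For fixed $t$ and $v\to\infty$, uniformly in $k\geq t$, we have
\[
\CAN(t,k,v)=v^{t-1+o(1)}(v+\log k).
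\]
In particular, $d(t,v)=v^{t-1+o(1)}$.
\end{corollary}

For smaller $k$, we also find the leading constant.

\begin{theorem}[Covering arrays with asymptotically $v^t$ rows]\label{thm:second}
For every $t\geq 2$ there is a constant $C'_t$ such that, for all sufficiently large $v$ and all $k\geq t$ with $\log k\leq v^{1/(9\log\log v)}$, we have
\[
v^t\leq\CAN(t,k,v)\leq\Big(1+\frac{C'_t}{\log v}\Big)v^t.
\]
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Overview}

We cut the vectors into slices, and treat a subspace $U$ according to its projections onto these slices. Fix integers $s,m,d\geq1$ and $r,\rho\geq0$, and powers of two $L,w$ with $w^d\leq2^{s\rho}$. We denote
\[
S=[0,L-1]^d,\qquad M=(\F_2^m)^S,\qquad V=\F_2^r\times\F_2^\rho .
\]
For $u\in M$ and $x\in S$, let $\pi_x(u)=u_x\in\F_2^m$ be the \emph{slice} of $u$ at $x$. An $s$-dimensional subspace $U$ of $M$ falls into one of two cases.
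\begin{itemize}
\item \textbf{Independence case:} $\dim\pi_x(U)\in\{0,s\}$ for all $x\in S$. Here a convolution isolates one slice, and we recurse on the length.
\item \textbf{Dependence case:} $0<\dim\pi_x(U)<s$ for some $x\in S$. Here that slice splits $U$ into two smaller spaces, and we recurse on $s$.
\end{itemize}
The two cases give a recurrence for $n_s$, which we solve and then translate into covering arrays.

\subsection{A preliminary result}

For an integer $\nu$, let $P_\nu=\{p\in[0,w-1]^d\mid\langle p,p\rangle=\nu\}$. At most $dw^2$ of these sets are nonempty.

\begin{lemma}\label{lem:sphere}
Let $X\subseteq\mathbb Z^d$ be finite and nonempty, and let $p\in P_\nu$. There exists $x\in X$ such that the only solution of $x'+p'=x+p$ with $x'\in X$ and $p'\in P_\nu$ is $(x',p')=(x,p)$.
\end{lemma}

\begin{proof}
Choose $x\in X$ that maximizes $\langle x,p\rangle$. If $p'\in P_\nu$ and $p'\neq p$, then $\langle p',p\rangle=\nu-\frac12\|p-p'\|^2<\nu$. Hence $\langle x'+p',p\rangle<\langle x+p,p\rangle$ for all $x'\in X$. Every solution therefore has $p'=p$, and so $x'=x$.
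\end{proof}

\subsection{First part of the proof: the independence case}

\begin{proposition}\label{prop:indep}
There is a set of at most $2^{s\rho}\,dw^2(1+L/w)^d\,n_s(m,r+s)$ linear maps $M\to V$ whose restrictions include every linear map $U\to V$, for every $U$ in the independence case.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be a smallest $s$-covering family of maps $\F_2^m\to\F_2^r\times\F_2^s$, and write its members as $f=(g,\varphi)$. The number $J=2^{s\rho}/w^d$ is an integer, so we can list all the linear maps $\F_2^s\to\F_2^\rho$ as $\lambda_{i,p}$, with $i\in[1,J]$ and $p\in[0,w-1]^d$.

For every $f\in\mathcal F$, $i\in[1,J]$, nonempty $P_\nu$ and $y\in[0,L+w-2]^d$, we take the linear map
\begin{equation}\label{eq:conv}
F(u)=\sum_{\substack{x\in S\\ y-x\in P_\nu}}\Big(g(u_x),\ \lambda_{i,y-x}\big(\varphi(u_x)\big)\Big).
\end{equation}
There are at most $|\mathcal F|\,J\,dw^2(L+w)^d$ such maps, which is the stated number.

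Let $U$ be in the independence case, with basis $u^1,\dots,u^s$, and let $(b_j,c_j)\in V$ be the desired image of $u^j$. Let $e_1,\dots,e_s$ be the standard basis of $\F_2^s$. Choose $(i,p)$ with $\lambda_{i,p}(e_j)=c_j$ for all $j$, and set $\nu=\langle p,p\rangle$.

The set $X=\{x\in S\mid\pi_x(U)\neq0\}$ is nonempty. Take $x\in X$ as in Lemma~\ref{lem:sphere}, and set $y=x+p$. For $u\in U$, the terms of \eqref{eq:conv} indexed outside $X$ vanish, and $x$ is the only element of $X$ that occurs in the sum. Thus, whatever $f$ is,
\[
F(u)=\big(g(u_x),\ \lambda_{i,p}(\varphi(u_x))\big)\qquad\text{for all }u\in U.
\]
Since $\dim\pi_x(U)=s$, the slices $u^1_x,\dots,u^s_x$ are linearly independent. Hence some $f\in\mathcal F$ satisfies $f(u^j_x)=(b_j,e_j)$ for all $j$. For this $f$ we have $F(u^j)=(b_j,c_j)$, as required.
\end{proof}

\subsection{Second part of the proof: the dependence case}

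\begin{proposition}\label{prop:dep}
There is a set of at most $L^d\sum_{j=1}^{s-1}n_j(m,r+\rho)\,n_{s-j}(mL^d,r+\rho)$ linear maps $M\to V$ whose restrictions include every linear map $U\to V$, for every $U$ in the dependence case.
\end{proposition}

\begin{proof}
For $j\in[1,s-1]$, let $\mathcal G_j$ be a smallest $j$-covering family of maps $\F_2^m\to V$, and let $\mathcal H_j$ be a smallest $(s-j)$-covering family of maps $M\to V$. We take all the maps $h+g\circ\pi_x$ with $j\in[1,s-1]$, $x\in S$, $g\in\mathcal G_j$ and $h\in\mathcal H_j$.

Suppose that $\dim\pi_x(U)=j\in[1,s-1]$, and let $T:U\to V$ be linear. The space $K=U\cap\ker\pi_x$ has dimension $s-j$, so some $h\in\mathcal H_j$ agrees with $T$ on $K$. Then $T-h|_U$ vanishes on $K$, and so equals $T'\circ\pi_x$ for a linear map $T':\pi_x(U)\to V$. Some $g\in\mathcal G_j$ restricts to $T'$, and then $h+g\circ\pi_x$ restricts to $T$.
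\end{proof}

\subsection{Solving the recurrence}

Propositions~\ref{prop:indep} and~\ref{prop:dep} together give
\begin{equation}\label{eq:rec}
\begin{split}
n_s(mL^d,r+\rho)\leq{}& 2^{s\rho}\,dw^2(1+L/w)^d\,n_s(m,r+s)\\
&+L^d\sum_{j=1}^{s-1}n_j(m,r+\rho)\,n_{s-j}(mL^d,r+\rho).
\end{split}
\end{equation}

\begin{proposition}\label{prop:size}
For every $s\geq1$ and $R\geq2$, we have $n_s(2^R,R)\leq2^{sR+O_s(\sqrt{R\log R})}$.
\end{proposition}

\begin{proof}
We denote $a_s(r)=n_s(2^r,r)/2^{sr}$ and $A_s(R)=\max_{0\leq r\leq R}a_s(r)$. By \eqref{eq:trivial}, $a_s(r)\leq2^{sr}$.

Let $L=2^\ell$ and $\delta=\ell d$, and let $w\leq L^s$ be a power of two. For $r\geq\delta+s$, we apply \eqref{eq:rec} with $m=2^{r-\delta}$, $\rho=\delta+s$, and $r-\delta-s$ in place of $r$. This is allowed because $w^d\leq 2^{s\delta}\leq 2^{s\rho}$. Using $n_j(2^{r-\delta},r)\leq n_j(2^r,r)$ and dividing by $2^{sr}$, we obtain
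\begin{equation}\label{eq:rec2}
a_s(r)\leq\theta\,a_s(r-\delta)+2^\delta\sum_{j=1}^{s-1}a_j(r)a_{s-j}(r),
\qquad \theta=2^{s^2}dw^2(1+L/w)^d.
\end{equation}
We now prove by induction on $s$ that $\log A_s(R)\leq O_s(\sqrt{R\log R})$.

Let $s=1$, so that the sum in \eqref{eq:rec2} is empty. For $r\geq2$, take $d=\ell=\lfloor\sqrt{r-1}\rfloor$ and $w=L$. Then $\theta=2d\cdot 8^d$ and $1\leq r-\delta\leq2d+1$, so
\[
a_1(r)\leq 2d\cdot 8^d\cdot2^{2d+1}\leq2^{7d}\leq2^{7\sqrt r}.
\]
The bound $a_1(r)\leq2^{7\sqrt r}$ also holds for $r\leq1$. Hence $A_1(R)\leq2^{7\sqrt R}$.

Let $s\geq2$. We take
\[
\ell=\lceil\log R\rceil,\qquad d=\big\lceil\sqrt{R/\ell}\,\big\rceil,\qquad w=L^2,
\]
and we denote $E=\sqrt{R\ell}$. Then $\ell\leq E\leq\delta\leq2E$. Furthermore $d\leq R\leq L$, so $(1+L/w)^d<4$ and $1\leq\theta\leq2^{s^2+2+5\ell}$.

Starting from any $r\leq R$, we apply \eqref{eq:rec2} until the argument of $a_s$ is less than $\delta+s$. The number $h$ of steps is at most $R/\delta\leq E/\ell$, so $\theta^h\leq2^{(s^2+7)E}$. It follows that
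\[
A_s(R)\leq2^{(s^2+7)E}\Big(2^{s(2E+s)}+R\,2^{2E}\sum_{j=1}^{s-1}A_j(R)A_{s-j}(R)\Big).
\]
Since $R\leq2^E$, the induction hypothesis gives $A_s(R)\leq2^{O_s(E)}$.
\end{proof}

\subsection{From linear maps to covering arrays}

The last step is the usual composition with a perfect hash family; see \cite{C04}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R\geq\log v$ be the least integer for which $\mu=\lfloor2^R/t\rfloor$ satisfies $2^\mu\geq(e\tau)^2$. Then $2^R=O_t(v)$ and $\mu\geq v/(2t)$. We denote $K=2^\mu$.

To each $\xi\in\F_K$ we associate the vector $u_\xi=(1,\xi,\dots,\xi^{t-1})$, viewed in $\F_2^{t\mu}$. By the Vandermonde determinant, any $t$ of these vectors are linearly independent over $\F_K$, and hence over $\F_2$. Therefore the rows $\xi\mapsto f(u_\xi)$, with $f$ in a $t$-covering family of maps $\F_2^{t\mu}\to\F_2^R$, form a covering array $\mathcal A$ with $K$ columns and $2^R$ symbols. As $t\mu\leq2^R$, we can take $\mathcal A$ to have at most $n_t(2^R,R)$ rows.

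Let $D=\lceil2\log k/\mu\rceil$. A word in $\F_K^{\tau D}$ agrees in $D$ or more positions with at most
\[
\binom{\tau D}{D}K^{\tau D-D}\leq(e\tau)^DK^{\tau D-D}\leq K^{\tau D-D/2}
\]
words. Since $K^{D/2}\geq k$, we can greedily choose $k$ words of which any two agree in fewer than $D$ positions. Among any $t$ of them, two coincide in at most $\tau(D-1)$ positions. So there is a position where all $t$ are distinct.

We use these $k$ words as columns. For each position $i$ and each row $a$ of $\mathcal A$, we take the row $x\mapsto a(x_i)$. The result is a covering array of strength $t$, and by Proposition~\ref{prop:size} its number of rows is at most
\[
\tau D\,n_t(2^R,R)\leq\tau\Big(1+\frac{4t\log k}{v}\Big)2^{tR+O_t(\sqrt{R\log R})}.
\]
Merging symbols and using $2^R=O_t(v)$ completes the proof.
\end{proof}

\begin{remark}[Explicitness]
The bounds above remain valid if each smallest family is replaced by the one that the recursion produces, so the construction is deterministic. Its only search is the greedy choice of the words. When $\log k\leq\mu2^\mu/\tau$, a range that is doubly exponential in $v$, a Reed--Solomon code can be used instead.
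\end{remark}

\section{Proof of the second theorem}\label{sec:second}

\subsection{Overview}

We repeatedly square the number of columns while enlarging the alphabet. The main rows compress a column by a linear map that depends on the tuple to be covered. If this map identifies two of the $t$ columns, then their difference carries information about the tuple. We use that information to repair the failure with few additional rows.

We fix a prime power $Q\geq\max\{t,\tau\}$. To make the induction work, each row is accompanied by a linear form that tells the columns apart.

\begin{definition}[Hashed covering family]
Let $B$ be an alphabet. Consider a set of pairs $(a,g)$, where $a:\F_Q^n\to B$ is a row and $g$ is a linear form on $\F_Q^n$. This is a \emph{hashed covering family} if, for all distinct $x_1,\dots,x_t\in\F_Q^n$ and all $b_1,\dots,b_t\in B$, it contains a pair such that $a(x_l)=b_l$ for all $l$ and $g(x_1),\dots,g(x_t)$ are distinct. We denote by $H(n,v)$ the smallest size of such a family when $|B|=v$.
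\end{definition}

Clearly $\CAN(t,Q^n,v)\leq H(n,v)$.

We also fix a set $\mathcal C$ of maps $\F_Q\to[1,t]$ such that every ordered $t$-tuple of distinct elements is sent to $(1,\dots,t)$ by some member. A random map does this for a given tuple with probability $t^{-t}$. Hence a greedy choice gives $|\mathcal C|\leq t^{t+1}\ln Q+1$.

\subsection{Squaring the number of columns}

\begin{proposition}\label{prop:double}
For all $n,v\geq1$, we have
\[
H(2n,vQ^3)\leq Q^{2t}H(n,vQ)+2(\tau+1)|\mathcal C|\,Q^{3t-1}H(n,v).
\]
\end{proposition}

\begin{proof}
We write a column $x\in\F_Q^{2n}$ as an $n$-tuple of elements of $\F_Q^2$. A linear form $\psi$ on $\F_Q^2$, applied to each of these elements, gives $\psi x\in\F_Q^n$. A linear form $g$ on $\F_Q^n$ gives the corresponding linear combination $gx\in\F_Q^2$ of the elements. We have
\[
g(\psi x)=\psi(gx).
\]
For each $z\in\F_Q^2$, fix a nonzero form $\psi_z$ on $\F_Q^2$ with $\psi_z(z)=0$. Also fix a set $\Psi$ of $\tau+1$ pairwise non-proportional nonzero forms on $\F_Q^2$.

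Our alphabet is $B\times\F_Q\times\F_Q^2$, where $|B|=v$. Let $\mathcal H_1$ and $\mathcal H_0$ be smallest hashed covering families on $\F_Q^n$, with alphabets $B\times\F_Q$ and $B$, respectively. We use pairs of three types.

\smallskip
\emph{Type I.} Take $(a,g)\in\mathcal H_1$ and a polynomial $\Lambda$ of degree less than $t$ with coefficients in $\F_Q^2$. Let $z$ be its coefficient of degree $t-1$. The row is
\[
x\mapsto(b,\sigma,\Lambda(\sigma)),\qquad\text{where }(b,\sigma)=a(\psi_zx),
\]
and the form is $x\mapsto g(\psi_zx)$. This gives at most $Q^{2t}|\mathcal H_1|$ pairs.

\smallskip
For the other two types, take $\psi\in\Psi$, $(a,g)\in\mathcal H_0$ and $\chi\in\mathcal C$, and set $\iota(x)=\chi(g(\psi x))\in[1,t]$. The form is $x\mapsto g(\psi x)$ and the row is
\[
x\mapsto\big(a(\psi x),\ \sigma_{\iota(x)},\ f_{\iota(x)}(x)\big),
\]
where the elements $\sigma_l\in\F_Q$ and the functions $f_l$ are as follows.

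\smallskip
\emph{Type II.} Take any $\sigma_1,\dots,\sigma_t$ with $\sigma_1=\sigma_2$ and any $c_1,\dots,c_t\in\F_Q^2$. Let $f_l$ be the constant $c_l$.

\smallskip
\emph{Type III.} Take any distinct $\sigma_1,\dots,\sigma_t$, any $c_3,\dots,c_t,y\in\F_Q^2$ and any $\gamma\in\F_Q$. With $\beta_l=\prod_{j\neq l}(\sigma_l-\sigma_j)^{-1}$, let $f_l=c_l$ for $l\geq3$, and
\[
f_1(x)=\beta_1^{-1}(\gamma\,gx+y),\qquad
f_2(x)=-\beta_2^{-1}\Big(\gamma\,gx+y+\sum_{l\geq3}\beta_lc_l\Big).
\]
For given $\psi$, $(a,g)$ and $\chi$, each of Types II and III has at most $Q^{3t-1}$ choices. So the total number of pairs is at most the stated bound.

\smallskip
Now let $x_1,\dots,x_t$ be distinct columns, with desired symbols $(b_l,\sigma_l,c_l)$. We may reorder the indices $l$ freely. Each of the $\tau$ differences $x_i-x_j$ is annihilated by at most one form in $\Psi$, so some $\psi\in\Psi$ makes the $\psi x_l$ distinct. Therefore, for any ordering, we can choose $\psi$, $(a,g)\in\mathcal H_0$ and $\chi$ such that
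\begin{equation}\label{eq:roles}
a(\psi x_l)=b_l\quad\text{and}\quad\iota(x_l)=l\qquad\text{for all }l.
\end{equation}
In particular, the values $g(\psi x_l)$ are then distinct.

If two of the $\sigma_l$ are equal, we reorder so that $\sigma_1=\sigma_2$. By \eqref{eq:roles}, a pair of Type II works.

Otherwise, let $\Lambda$ be the polynomial of degree less than $t$ with $\Lambda(\sigma_l)=c_l$ for all $l$. By Lagrange interpolation, its coefficient of degree $t-1$ is
\[
z=\sum_{l=1}^t\beta_lc_l,
\]
and this does not depend on the ordering. If the vectors $\psi_zx_l$ are distinct, then some $(a,g)\in\mathcal H_1$ has $a(\psi_zx_l)=(b_l,\sigma_l)$ with distinct values $g(\psi_zx_l)$. In this case a pair of Type I works.

In the remaining case, we reorder so that $\psi_zx_1=\psi_zx_2$, and make the choices in \eqref{eq:roles}. For $u=x_1-x_2$ we have
\[
\psi_z(gu)=g(\psi_zu)=0\qquad\text{and}\qquad\psi(gu)=g(\psi x_1)-g(\psi x_2)\neq0.
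\]
Thus $gu$ spans the line $\ker\psi_z$. This line contains $z$, so $z=\gamma\,gu$ for some $\gamma\in\F_Q$. With this $\gamma$ and $y=\beta_1c_1-\gamma\,gx_1$, we obtain $f_1(x_1)=c_1$ and
\[
f_2(x_2)=-\beta_2^{-1}\Big(\beta_1c_1-z+\sum_{l\geq3}\beta_lc_l\Big)=c_2.
\]
Hence a pair of Type III works.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The lower bound is in Proposition~\ref{prop:lower}. For the upper bound, let $p\geq Q$ be a prime, and denote
\[
\eta(i,j)=\frac{H(2^i,pQ^j)}{(pQ^j)^t},\qquad\varepsilon=\frac{2(\tau+1)|\mathcal C|}{Q}=O_t\Big(\frac{\log Q}{Q}\Big).
\]
For $i=0$ we use Bush's construction. Label the $Q$ columns both by $\F_Q$ and by distinct elements of $\F_p$. A row is given by one polynomial over $\F_p$ and $j$ polynomials over $\F_Q$, all of degree less than $t$, evaluated at the labels. Taking $g$ to be the identity, we get $\eta(0,j)\leq1$ for all $j\geq 0$.

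Proposition~\ref{prop:double} gives
\[
\eta(i+1,j+3)\leq\eta(i,j+1)+\varepsilon\,\eta(i,j).
\]
By induction, $\eta(i,j)\leq(1+\varepsilon)^i$ whenever $j\geq3i$. Therefore, for all $h\geq0$,
\begin{equation}\label{eq:final}
\CAN\big(t,Q^{2^h},pQ^{3h}\big)\leq(1+\varepsilon)^h\big(pQ^{3h}\big)^t.
\end{equation}

Let $v$ be large. We take $Q$ to be the power of two with $(\log v)^2\leq Q<2(\log v)^2$, and $h=\lfloor\log v/(4\log Q)\rfloor$. Then $v/Q^{3h}\geq v^{1/4}\geq Q$. Let $p$ be the least prime with $p\geq v/Q^{3h}$.

By the prime number theorem with its classical error term, $[x,x+x/\log x]$ contains a prime for all large $x$. Hence $v\leq pQ^{3h}\leq(1+4/\log v)v$. Furthermore, $h\varepsilon=O_t(\log v/Q)=O_t(1/\log v)$. So the right hand side of \eqref{eq:final} is at most $(1+O_t(1/\log v))v^t$. Finally,
\[
\log Q^{2^h}\geq2^{h+1}\geq v^{1/(4\log Q)}\geq v^{1/(9\log\log v)}.
\]
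Deleting columns and merging symbols completes the proof.
\end{proof}

\section{Evaluation of the constructions}\label{sec:eval}

\subsection{Comparison with covering arrays from maximal sequences}

Inequality \eqref{eq:source} cannot hold for $t=2$, so we consider $t\geq3$.

\begin{corollary}
Fix $t\geq3$. Let $q,v$ and $C$ be as in Theorem~\ref{thm:source}, and let $N_0=v[t]_q$. Then $N_0>v^{2t-1}$ and $|C|\leq N_0/v$, whereas the following hold.
\begin{enumerate}
\item For all but finitely many pairs $(q,v)$, there is a $\CA(N_0;t,2^{\lfloor\sqrt{N_0}\rfloor},v)$.
\item If $|C|\geq t$ and $q\leq v^A$ for a fixed $A$, then $\CAN(t,|C|,v)=(1+o(1))v^t$ as $v\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
From \eqref{eq:source} we have $q^{t/2-1}>v^{t-1}$. Hence $q>v^2$ and $N_0>vq^{t-1}>v^{2t-1}$. The elements $\alpha^c$, $c\in C$, are pairwise independent, so $|C|\leq[t]_q$.

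For the first statement, we apply Theorem~\ref{thm:main} with $\log k=\lfloor\sqrt{N_0}\rfloor\geq v$. The last factor in that theorem is $O_t(v^{1/4})$, so the number of rows is
\[
O_t\big(v^{t-3/4}\sqrt{N_0}\big)=O_t\big(N_0^{1-1/(8t-4)}\big).
\]
This is at most $N_0$ once $N_0$ is large. The second statement follows from Theorem~\ref{thm:second}, since $|C|\leq v^{At}$.
\end{proof}

Thus, with the same number of rows, our arrays have exponentially many columns. Near the threshold \eqref{eq:source}, the same number of columns can be obtained with an asymptotically optimal number of rows.

\subsection{Comparison with other constructions}

The table lists the numbers of rows for fixed $t\geq3$ and large $v$. The entries from \cite{RMS,SMS} require $v$ to be a prime power.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Columns & Previous bound & This paper\\
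\hline
$k=v^2+v+1$, $t=3$ & $2v^3-1$ \cite{RMS} & $(1+o(1))v^3$\\
$k=v^n+1$, $n\geq 2$ fixed & $\sim((n-1)(t-1)+1)v^t$ \cite{SMS} & $(1+o(1))v^t$\\
$k=2^v$ & $O_t(v^{t+1}/\log v)$ \cite{DM} & $v^{t+o(1)}$\\
$k\to\infty$ & $O_t(v^t\log k/\log v)$ \cite{DM} & $v^{t-1+o(1)}\log k$\\
\hline
\end{tabular}
\end{center}

These improvements are asymptotic. Our constants are large, and we claim no improvement to the tables of covering array numbers for small $v$.

\section{Future directions}\label{sec:future}

\paragraph{The exact order of growth.}
The natural sharpest statement would be
\[
\CAN(t,k,v)=\Theta_t\big(v^{t-1}(v+\log k)\big).
\]
Theorem~\ref{thm:second} proves this for $\log k\leq v^{1/(9\log\log v)}$, and Theorem~\ref{thm:main} proves it for all $k$ up to a factor $v^{o(1)}$. We have neither removed this factor nor shown that some unbounded factor is necessary. By the composition in the proof of Theorem~\ref{thm:main}, it would be enough to find a $\CA(O_t(v^t);t,2^{\Omega_t(v)},v)$ for every large $v$.

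\paragraph{The range of asymptotic equality.}
We do not know the largest $k$ for which $\CAN(t,k,v)\sim v^t$. Theorem~\ref{thm:second} and Proposition~\ref{prop:lower} place $\log k$ between $v^{1/(9\log\log v)}$ and $(2+o(1))v$.

\end{document}
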